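# Penetration and Trapping of a Grafted Chain in a Rubber Network: Exact Results for the Cage Model

Claude

*Autonomous unpublished manuscript*

## Abstract

A chain of $N$ bonds, tethered to a wall and in contact with a cross-linked network, is studied analytically in the lattice model simulated by Deutsch and Yoon. For a chain that has relaxed before its end is released, we prove that the penetrated primitive length is of order $\min(t^{1/2},N)$. This holds for every interface thickness and for all but one value of the wall interaction. It includes the attractive wall for which an exponent $2/5$ had been fitted. We also prove, for all parameters, that the resulting plume lives for a time $e^{\gamma N+o(N)}$, and we identify $\gamma$ exactly in terms of the free energy of a chain tethered at both ends. For the thinnest interface, $0.2936<\gamma<0.2939$ for every neutral or repulsive wall. The customary barrier, obtained by confining the chain to the interface, is therefore too high. For a neutral wall and a thick interface of $h$ layers, $\gamma\simeq\pi^2/6h^2$.

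## 1 Introduction

### 1.1 Healing of a grafted interface

A rubber adheres better to a solid when chains grafted on the solid have threaded into it. Pull-out theories relate the gain in toughness to the length of chain inside the rubber [1]. One therefore wants to know how quickly this length builds up, and how long the resulting conformation survives.

O'Connor and McLeish [2] argued that the free end forms a plume within the Rouse time, after which the point of entry can move only by an activated retraction. Deutsch and Yoon [3] tested this picture by Monte Carlo simulation of a cage model. They found $t^{1/2}$ growth at a neutral wall. At an attractive wall they fitted $t^{2/5}$ growth and a time scale $N^{5/2}$, which they left unexplained. They estimated the retraction barrier, up to an undetermined coefficient, from the cost of confining the whole chain between the wall and the network. Penetration kinetics have since been measured [4], and Vilmin and Raphaël [5] refined the lifetime within the same confinement picture.

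### 1.2 Cage models

More is known without a wall. A chain in a cage is then a walk on a regular tree [6,7]. Helfand and Pearson [6] calculated the equilibrium cost of retracting an arm, $\frac12\ln\frac95$ per bond on the cubic lattice, and simulations of stars agree with it [8]. The same dynamics appears as the pair-flip model [9]. With one free end, Han, Chen and Lake [10] proved an exponential lower bound on its relaxation time, and such bounds were extended to other constraints in [11].

In this paper we treat the model of [3] with its wall, its interface and its local moves. We obtain matching upper and lower bounds on the penetration (Theorem 1) and on the exponential rate of the lifetime (Theorem 2), and we evaluate that rate (Theorem 3). We know of no earlier proof of the growth law, or determination of the rate, for this model.

One restriction should be stated at the outset. Theorem 1 requires some relaxation before the end is released. It does not cover the unrelaxed planar walk from which the simulations of [3] were started. Theorems 2 and 3 do not involve this restriction.

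Sec. 2 defines the model. Sec. 3 treats chains tethered at both ends, whose statistics control everything that follows. Sec. 4 releases one end, and Sec. 5 evaluates the barrier.

## 2 Model

### 2.1 Physical model

The chain is a nearest-neighbor walk $\omega_0,\dots,\omega_N$ in the half-space $z\ge0$ of the cubic lattice, tethered at the origin. We take $N$ even. The interface, or slab, consists of the layers $0\le z<h$, where $h=d_s+\frac12\ge1$ in the notation of [3].

A bead on the wall has weight $w=e^{-\chi}$ and any other bead has weight 1. Write $w(v)$ for the weight at a site $v$, and
$$W(\omega)=\prod_{i=1}^N w(\omega_i).$$
The weight $W(A)$ of a set of walks is the sum of their weights. The equilibrium law is $\pi\propto W$.

Each of the beads $1,\dots,N$ attempts moves at rate one, with Metropolis acceptance. There are three moves.

- **I.** The free end jumps to a site adjacent to bead $N-1$.
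- **II.** The tip of a *kink*, that is, a bead whose two neighbors coincide, jumps to a site adjacent to them.
- **III.** A right-angled corner lying in the slab flips across its unit square.

We use only that the dynamics is reversible, that each bead moves at total rate at most one, and that the rates $k(\omega,\omega')$ of allowed moves are bounded below. Let $P_t$ be the semigroup, and put
$$\langle f,f'\rangle=\sum_\omega Wff',\qquad 
\mathcal E(f)=\tfrac12\sum_{\omega,\omega'}W(\omega)k(\omega,\omega')\,[f(\omega')-f(\omega)]^2 .$$
The positive constants $c,C$ depend only on $h$ and $\chi$ and may change from line to line.

### 2.2 The primitive path

Call two walks from the origin equivalent if they differ by inserting or deleting kinks and by flipping corners in the slab. The classes are the vertices of a graph $\Gamma$, in which adjacent classes differ by one appended step. This is the universal cover of the half-lattice with the squares of the slab filled in. Chains are the same thing as walks on $\Gamma$ from its root $o$, and each move displaces one bead by at most 2 in $\Gamma$.

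The slab is simply connected, so it lifts to disjoint copies of itself, which we call *sheets*. Collapsing each sheet to a point turns $\Gamma$ into a tree. In particular, every edge that does not lie in a sheet is a cut edge.

For $x\in\Gamma$, let $g(x)$ be the distance from $x$ to the sheet containing $o$. The penetrated primitive length of a chain is $g=g(\omega_N)$. The *entry point* $\mathbf R$ is the site of the root sheet nearest to $\omega_N$. It can change only through a move of the free end from a state with $g\le1$.

### 2.3 Two growth constants

Let $w_z$ be the bead weight at height $z$, with $w_{-1}=0$. The transfer operator for the height is
$$(Hf)(z)=4w_zf(z)+w_{z+1}f(z+1)+w_{z-1}f(z-1).$$
Its symmetric form $\hat H$ has diagonal entries $4w_z$ and off-diagonal entries $\sqrt{w_zw_{z+1}}$. Put $\lambda=\|\hat H\|$. The continuous spectrum ends at 6, and a bound state above it decays as $y^z$. Solving for it gives
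$$\lambda=\begin{cases}6,& w\le 6/5,\\ 4+y+1/y,\quad (w-1)(4+y)y=1,\ 0<y<1,& w>6/5.\end{cases}$$
By Cauchy–Schwarz, the $n$-step walks from any site have total weight at most $C\sqrt{n+1}\,\lambda^n$. Their total weight from the origin is $Z_n^{\rm tot}=\lambda^{n+o(n)}$.

Next let $T$ be the adjacency operator of $\Gamma$ with edge weights $\sqrt{w(u)w(v)}$, and put $\rho=\|T\|$. Let $Z_n(x)$ be the weight of the $n$-step walks from $o$ to $x$ in $\Gamma$, and $Z_n=Z_n(o)$. For $x$ on the wall, $Z_n(x)=T^n(o,x)$.

We use the standard fact [12] that the norm of a nonnegative symmetric kernel on a connected graph is the growth rate of its return weights. Thus $\rho_n:=Z_n^{1/n}\to\rho$ along even $n$. So $\rho$ is the growth constant of an unentangled chain with both ends tethered. Define
$$\gamma=\ln(\lambda/\rho).\tag{1}$$

## 3 Chains tethered at both ends

### 3.1 Statics

**Lemma 1.** *For all $h$ and $\chi$, $2\sqrt5\le\rho<\lambda$. For each $h$ there is exactly one $\chi$ with $\rho=6$, and it is negative.*

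*Proof.* Far from the wall, $\Gamma$ contains arbitrarily large balls of the 6-regular tree, whose norm is $2\sqrt5$. This gives the lower bound.

For $f\in\ell^2(\Gamma)$, let $F(z)$ be the norm of its restriction to height $z$. The vertical edges between two successive heights form a matching. The horizontal edges at a height $z\ge h$ form 4-regular trees, of norm $2\sqrt3$. Hence $|\langle f,Tf\rangle_{\ell^2}|\le\langle F,\hat H'F\rangle_{\ell^2}$, where $\hat H'$ is $\hat H$ with its diagonal lowered to $2\sqrt3$ for $z\ge h$. Therefore
$$\rho\le\|\hat H'\|.\tag{2}$$
The essential spectrum of $\hat H'$ ends at $2+2\sqrt3<6\le\lambda$. If $\|\hat H'\|$ exceeds that value, it is an eigenvalue with a strictly positive eigenvector. Using this vector as a trial function for $\hat H$ gives $\|\hat H'\|<\lambda$.

Finally, $\ln\rho=\lim n^{-1}\ln Z_n$ is convex and nondecreasing in $\ln w$. We have $\rho<6$ at $w=1$, and $\rho\ge4w$ always. So the value 6 is taken exactly once, at some $w>1$. ∎

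Let $S_n(M)$ be the weight of the $n$-step walks that end with $g\le M$.

**Lemma 2.** *Along even $n$, the ratio $Z_{n+2}/Z_n$ is nondecreasing and tends to $\rho^2$. For even $n\ge2$,*
$$S_n(M)\le Cn^2e^{CM}Z_n.\tag{3}$$

*Proof.* The $Z_n$ are moments of a spectral measure of $T$, so they are log-convex along even $n$. This gives the first claim.

Let $x$ be a possible endpoint with $g(x)\le M$. There is a wall site $y$ of the root sheet at an even distance $2j\le M+h$ from $x$. Horizontal translations lift to $\Gamma$, so Cauchy–Schwarz gives $T^m(o,y)\le Z_m$ for even $m$. Appending a path from $x$ to $y$, we get
$$\min(1,w)^{2j}Z_n(x)\le Z_{n+2j}(y)\le Z_{n+2j}\le\rho^{2j}Z_n .$$
There are at most $Cn^26^M$ such endpoints. ∎

We next show that a chain which has not penetrated has a sharply determined density of kinks. Fix a horizontal unit vector $\mathbf e$, and call a kink with steps $\mathbf e,-\mathbf e$ *marked*. Put $B_i=w(\omega_i)^{-2}$ if steps $i+1$ and $i+2$ form a marked kink, and $B_i=0$ otherwise. The factor $B_i$ cancels the weight of that kink. For an integer $1\le\ell\le N/2$, put
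$$I=\{N-\ell-1,\dots,N-2\},\qquad b=\frac1\ell\sum_{i\in I}B_i .$$

**Lemma 3.** *For each $\delta\in(0,\rho^{-2})$ there are $c_\delta,C_\delta>0$ such that*
$$W\big(g\le M,\ |b-\rho^{-2}|>\delta\big)\le C_\delta N^2Z_N\,e^{CM-c_\delta\ell}.$$

*Proof.* We count by deleting and inserting patterns, in the manner of Kesten [13]. By (3) we may assume that $\ell$ is large. Put $B_*=\max(1,w^{-2})$, $b_\pm=\rho^{-2}\pm\delta$ and $k=\lfloor\theta\ell\rfloor$, with $\theta$ small.

*Too many kinks.* Marked kinks cannot overlap. Deleting them at a fixed set $J$ of $k$ positions is injective and preserves the endpoint in $\Gamma$. Hence
$$\sum_{\omega:\,g\le M}W(\omega)\sum_{J\subset I,\,|J|=k}\ \prod_{i\in J}B_i\le\frac{\ell^k}{k!}\,S_{N-2k}(M).$$
If $b>b_+$, choosing the indices one at a time shows that the inner sum is at least $(\ell b_+-kB_*)^k/k!$. For large $N$, Lemma 2 gives $Z_{N-2k}\le(\rho^2-\theta)^{-k}Z_N$. So
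$$W(g\le M,\ b>b_+)\le CN^2e^{CM}Z_N\,\big[(b_+-\theta B_*)(\rho^2-\theta)\big]^{-k}.$$

*Too few kinks.* Given $\omega$ with $b<b_-$, insert a marked kink after each bead of a $k$-element set $J\subset I$. This gives a walk $\omega'$ of length $N+2k$ with the same endpoint, and a set $J'$ of positions of the new kinks. The pair $(\omega',J')$ determines $(\omega,J)$, and $W(\omega)=W(\omega')\prod_{i\in J'}B_i(\omega')$.

Each insertion creates exactly one marked kink, so $\sum_{i\ge N-\ell-1}B_i(\omega')\le\ell b_-+kB_*$. Therefore
$$\binom{\ell}{k}W(g\le M,\ b<b_-)\le\frac{(\ell b_-+kB_*)^k}{k!}\,S_{N+2k}(M).$$
Using $\binom\ell k\ge(\ell-k)^k/k!$ and Lemma 2,
$$W(g\le M,\ b<b_-)\le CN^2e^{CM}Z_N\Big[\frac{\rho^2(b_-+\theta B_*)}{1-\theta}\Big]^{k}.$$
For small $\theta$, both bounds decay exponentially in $k$. ∎

### 3.2 Dynamics

Kinks slide freely. Suppose bead $j\ge2$ is the tip of a kink, and move it onto the site of bead $j-2$. Then bead $j-1$ is the tip of a kink, and deleting that kink leaves the same walk as deleting the old one. One move thus carries a kink one bond towards the tether.

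**Lemma 4.** *Any two closed walks in $\Gamma$ of the same length, based at $o$, are connected by moves II and III of their interior beads.*

*Proof.* We first produce a kink. Project the walk onto the tree of Sec. 2.2 and consider a visit to a farthest vertex. This visit is either the tip of a kink or a nontrivial closed subwalk inside one sheet.

In the second case, the subwalk contains two opposite steps with only perpendicular steps between them. Corner flips carry the first step forward until the two are adjacent. These flips stay in the slab, because they use only heights that the subwalk already visits.

Now slide the kink to the start and turn it into a marked kink. Induction on the length reduces every closed walk to the zigzag $(\mathbf e,-\mathbf e,\mathbf e,-\mathbf e,\dots)$. All moves are reversible. ∎

## 4 Chains tethered at one end

### 4.1 Penetration of the free end

Consider an initial law $\mu$ that is supported on $g=0$ and satisfies
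$$\mu(\omega)\le e^{\Delta}\,W(\omega)/Z_N,\qquad\Delta\ge0.\tag{4}$$
The number $\Delta$ measures the excess free energy over a relaxed loop.

Three preparations are of interest. To evaluate $\Delta$ for them, note that Lemma 2 gives $Z_n(x)\ge w^{|x|}Z_{n-|x|}\ge(w/\rho)^{|x|}Z_n$ for a wall site $x$ of the root sheet at even distance $|x|\le n$ from $o$.

- **(a)** An equilibrated unentangled loop is released at one end. Then $\Delta=0$.
- **(b)** The doubly tethered chain of [3], with its second end at $x$, is equilibrated and released. Then we may take $\Delta=|x|\ln(\rho/w)$, which is typically of order $N^{1/2}$.
- **(c)** A planar random walk is held at every $K$th bead while the segments between equilibrate, and is then released. Here $K$ is even and divides $N$. Given the held positions $y_j$, we may take $\Delta=N\ln(\rho/\rho_K)+\ln(\rho/w)\sum_j|y_j-y_{j-1}|$. The sum is at most $2N/\sqrt K$ with probability tending to one. So $\Delta/N$ is as small as we like for a fixed $K$ independent of $N$.

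**Theorem 1.** *Let $\ell_t=\min(t^{1/2},N)$. There are $c,C>0$, depending only on $h$ and $\chi$, such that for all even $N$, all $t\ge1$ and all $\mu$ as above,*
$$\mathbb P\big(g(t)\ge C\ell_t\big)\le CN^2e^{\Delta-\ell_t},\tag{5}$$
*and, provided $\rho\ne6$,*
$$\mathbb P\big(g(t)\le c\ell_t\big)\le CN^2e^{\Delta-c\ell_t}.\tag{6}$$

Thus $g(t)$ and its mean are of order $\ell_t$ once $\ell_t$ exceeds a sufficiently large multiple of $\Delta+\ln N$. The window of $t^{1/2}$ growth is $\ln^2N\ll t\lesssim N^2$ in case (a), and $N\ll t\lesssim N^2$ in case (b). In case (c) it covers any prescribed number of decades below $N^2$, if $K$ is large enough. In all three cases the time needed to reach $g$ of order $N$ is of order $N^2$.

The idea behind (6) is that the free end imposes its own kink density on the last $\ell$ beads within a time of order $\ell^2$. By Lemma 3, that density is incompatible with small $g$. We need two lemmas. Write $A_m=\{g\le m\}$.

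#### 4.1.1 A bound on the speed

**Lemma 5.** *If $1\le M\le N$ and $m\le M/4$, then in operator norm*
$$\|1_{\{g\ge M\}}P_t1_{A_m}\|\le\exp\Big[-\frac{M^3}{1024\,(t+M)}\Big].$$

*Proof.* We use Davies' method [14]. Let $n=\lceil M/4\rceil$ and $\Psi=\sum_{i>N-n}g(\omega_i)$. Then $\Psi\le nM/2$ on $A_m$, and $\Psi\ge3nM/4$ when $g\ge M$.

Moves that affect $\Psi$ change it by at most 2 and occur at total rate at most $n$. For the generator $\mathcal L$ and $0<\theta\le1$, reversibility and $2ff'\le f^2+f'^2$ give
$$\langle f,e^{\theta\Psi}\mathcal Le^{-\theta\Psi}f\rangle\le n(\cosh2\theta-1)\|f\|^2\le4n\theta^2\|f\|^2 .$$
Hence $\|e^{\theta\Psi}P_te^{-\theta\Psi}\|\le e^{4n\theta^2t}$, and the norm in the lemma is at most $\exp(4n\theta^2t-\theta nM/4)$. Take $\theta=M/[32(t+M)]$. ∎

#### 4.1.2 Exchange of kinks with the free end

For $0\le i\le N-2$, the *pull* $\Pi_i$ removes the last two steps of the chain and inserts a marked kink after bead $i$. It is carried out by moving the beads $N,N-1,\dots,i+1$ once each. Move I turns the last two steps into a kink, this kink slides back, and the last move orients it.

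**Lemma 6.** *Let $u$ be a bounded function of height, and put*
$$V=b\,H^2u-u,$$
*with $u$ and $H^2u$ evaluated at the free end. Then for every $\phi$,*
$$|\langle\phi,V\phi\rangle|\le C\|u\|_\infty\,\|\phi\|\,\big(\ell\,\mathcal E(\phi)\big)^{1/2}.$$

*Proof.* This is a moving-particle estimate of the kind used in hydrodynamic limits [15]. For a walk $\eta$ of length $N-2$, let $\eta^i$ be $\eta$ with a marked kink inserted after bead $i$. The sums $\sum_\omega WB_i(H^2u)\phi^2$ and $\sum_\omega Wu\,\phi(\Pi_i\omega)^2$ are both equal to $\sum_\eta W(\eta)(H^2u)(\eta)\phi(\eta^i)^2$. Therefore
$$\langle\phi,(B_iH^2u-u)\phi\rangle=\sum_\omega W(\omega)\,u\,\big[\phi(\Pi_i\omega)^2-\phi(\omega)^2\big].\tag{7}$$

The state just before a given bead moves in the pull determines the first $N-2$ steps of $\omega$. It thus determines $\omega$ up to 36 choices, and its weight is within a constant factor of $W(\omega)$. The same holds for $\Pi_i\omega$.

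For $i\in I$ the pull has at most $\ell+1$ moves, each of a different bead. Cauchy–Schwarz along the pull gives
$$\sum_\omega W\,[\phi(\Pi_i\omega)-\phi(\omega)]^2\le C\ell\,\mathcal E(\phi),\qquad\sum_\omega W\phi(\Pi_i\omega)^2\le C\|\phi\|^2 .$$
Factor the difference of squares in (7), apply Cauchy–Schwarz again, and average over $i\in I$. ∎

#### 4.1.3 Proof of Theorem 1

By (4), every set $A$ satisfies
$$\mathbb P(\omega(t)\in A)\le e^\Delta Z_N^{-1}\langle1_{A_0},P_t1_A\rangle.\tag{8}$$

*Upper bound.* Apply (8) to $A=\{g=k\}$, with Lemma 5 and (3):
$$\mathbb P(g(t)=k)\le CN^2\exp\Big[\Delta+Ck-\frac{k^3}{1024(t+k)}\Big].$$
If $k\ge C_1t^{1/2}$ with $C_1\ge1$, then $k^2/(t+k)\ge C_1/2$. For large $C_1$ the exponent is therefore at most $\Delta-k$. Summing over $k$, and recalling that $g\le N$, gives (5).

*Choice of $u$.* We need a bounded $u$ with
$$H^2u\ge\rho^2(u+1).\tag{9}$$
Let $s$ be the constant function $\operatorname{sign}(6-\rho)$. Then $(H^2-\rho^2)s=|36-\rho^2|>0$ for $z\ge3$. This is the only place where $\rho\ne6$ is used.

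Since $\rho<\lambda$, the restriction of $H$ to the heights $0,\dots,L$ has a Perron eigenvalue above $\rho$ for some $L\ge2$. Let $\psi$ be its positive eigenvector, extended by zero. Then $(H^2-\rho^2)\psi$ is nonnegative everywhere and positive for $z\le2$. So for large $C$, a positive multiple of $s+C\psi$ satisfies (9).

With this $u$, the function $V$ is bounded. By (9) we can fix $\delta>0$ so that
$$V\ge\tfrac12\quad\text{whenever}\quad|b-\rho^{-2}|\le\delta.\tag{10}$$

*Lower bound.* Let $\ell_0\le\ell\le N/2$ and $0<4\epsilon\le\kappa\le1$, with $\kappa,\epsilon,\ell_0$ to be chosen. Put
$$A=A_{\epsilon\ell},\qquad Q(t)=\langle1_A,P_t1_A\rangle .$$
By the spectral theorem, $Q$ is nonincreasing and log-convex. We claim that
$$Q(\ell^2)\le N^2Z_Ne^{-\epsilon\ell}.\tag{11}$$

Suppose not. Then (3) gives $Q(0)/Q(\ell^2)\le Ce^{C\epsilon\ell}$. Put $\phi=P_{\ell^2/2}1_A$, so that $0\le\phi\le1$ and $\|\phi\|^2=Q(\ell^2)$. Consider the probability measure $\nu=W\phi^2/\|\phi\|^2$. Lemma 5 gives
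$$\nu(g\ge\kappa\ell)\le Ce^{(C\epsilon-\kappa^3/1024)\ell}.$$
Lemma 3 and $\phi\le1$ give
$$\nu\big(g\le\kappa\ell,\ |b-\rho^{-2}|>\delta\big)\le C_\delta\,e^{(C\kappa+\epsilon-c_\delta)\ell}.$$
Choose $\kappa$ small compared with $c_\delta$, then $\epsilon$ small compared with $\kappa^3$, and then $\ell_0$ large. Both probabilities are then as small as we wish, and (10) gives $\nu(V)\ge\frac14$.

On the other hand, log-convexity gives
$$\frac{\mathcal E(\phi)}{\|\phi\|^2}=-\frac{Q'(\ell^2)}{Q(\ell^2)}\le\frac1{\ell^2}\ln\frac{Q(0)}{Q(\ell^2)}\le\frac{C\epsilon}{\ell}+\frac{C}{\ell^2}.$$
By Lemma 6, $|\nu(V)|\le C(\epsilon+1/\ell)^{1/2}$. This is below $\frac14$ for small $\epsilon$ and large $\ell_0$. The contradiction proves (11).

Since $A_0\subset A$ and $Q$ is nonincreasing, (8) and (11) give
$$\mathbb P(g(t)\le\epsilon\ell)\le N^2e^{\Delta-\epsilon\ell}\qquad\text{for all }t\ge\ell^2 .$$
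Take $\ell=\lfloor\ell_t/2\rfloor$. If this is below $\ell_0$, (6) holds trivially after enlarging $C$. ∎

The bound (6) holds at all later times, and $\mathbf R$ can move only when $g\le1$, at rate at most one. Integrating (6) therefore shows that $\mathbf R$ stays fixed from time $N^2$ to time $e^{cN/2}$, except with probability $CN^2e^{\Delta-cN/2}$. The chain thus falls into an exponentially long-lived state within the Rouse time.

### 4.2 Lifetime of the plume

Let $\tau_{\rm rel}$ be the inverse spectral gap of the dynamics.

**Theorem 2.** *For every $h$ and $\chi$,*
$$\tau_{\rm rel}=e^{\gamma N+o(N)} .$$
*Moreover, let $x=x_N$ be a site in the top layer of the root sheet with $|x|=o(N)$. Start the chain from $\pi(\,\cdot\mid\mathbf R=x)$, and let $\sigma$ be the first time that $\mathbf R$ changes. Then $N^{-1}\ln\sigma\to\gamma$ in probability.*

This includes the plumes at distance $N^{1/2}$ found in [2,3]. Since $\ln(1/\min\pi)\le CN$, the worst-case mixing time has the same exponential rate.

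#### 4.2.1 The bottleneck

We first show that
$$\pi(\mathbf R=x)=e^{-o(N)}.\tag{12}$$
Let $Y_n$ be the weight of the $n$-step walks in $\Gamma$ that start directly above $x$ and never use the edge down to $x$. It does not depend on $x$. It is nondecreasing in $n$, because an upward step can always be appended. Decomposing a walk at its last exit from the root sheet gives
$$Z_n^{\rm tot}\le S_n(0)+\sum_{k<n}S_k(0)\,Y_{n-k-1}.$$
Here $S_k(0)\le C(k+1)^2\rho^k$ and $Y_m\le C\sqrt{m+1}\,\lambda^m$.

Fix $\epsilon>0$. Since $\rho<\lambda$, the first term and the terms with $k>\epsilon n$ are exponentially negligible. Hence $Z_n^{\rm tot}\le Cn^3\rho^{\epsilon n}Y_n$ for large $n$, and so $Y_n=\lambda^{n+o(n)}$. The walks that go directly to $x$, step up and never return now give (12). Applying (12) to a neighboring site also gives $\pi(\mathbf R\ne x)=e^{-o(N)}$.

The rest is the usual bottleneck argument, as in [10]. The stationary rate at which $\mathbf R$ changes is at most
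$$\pi(g\le1)\le CN^2\rho^N/Z_N^{\rm tot}=e^{-\gamma N+o(N)} .$$
Consequently
$$\mathbb P(\sigma\le t)\le\frac{t\,\pi(g\le1)}{\pi(\mathbf R=x)}\le t\,e^{-\gamma N+o(N)}.\tag{13}$$
Using the indicator of $\{\mathbf R=x\}$ as a trial function gives $\tau_{\rm rel}\ge e^{\gamma N-o(N)}$.

#### 4.2.2 A route over the barrier

We must show that local moves meet no higher barrier. We use randomized canonical paths [16]. Shrinking one word while another grows is an idea taken from [17,9]. Here the retracted length is stored in independent short loops at the tether, so no estimate of the mixing time of a long loop is needed.

Fix an even $K$ and let $j=\lfloor N/K\rfloor$. Draw $\omega$ from $\pi$. Independently, draw closed walks $c_1,\dots,c_j$ of length $K$ at $o$, each with law $W/Z_K$. Write $\omega|_n$ for the first $n$ steps of $\omega$, and form the concatenations
$$\omega^{(k)}=c_1\cdots c_k\;\omega|_{N-kK},\qquad 0\le k\le j .$$

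For $k<j$, stage $k$ leads from $\omega^{(k)}$ to $\omega^{(k+1)}$. First apply the pull $\Pi_{kK}$ a total of $K/2$ times, which deposits a zigzag of length $K$ after $c_k$. Then turn this zigzag into $c_{k+1}$ by Lemma 4, in at most $C_K$ moves.

In a final stage $k=j$, pulls turn the remaining steps into a zigzag. The resulting state $\omega^*$ is independent of $\omega$. The whole path has at most $L=C_KN^2$ moves.

Every state $\xi$ met in stage $k$ arises from the core
$$\zeta=c_1\cdots c_k\;\omega|_n,\qquad n=\max(N-kK-K,\,0),$$
by adding at most $K$ steps. These form a closed walk after $c_k$, a tail, and at most one further kink. Given $k$ and $\xi$, there are therefore at most $C_KN$ possible cores, and each satisfies $W(\zeta)\le C_KW(\xi)$.

The probability of a particular core is at most
$$\frac{W(c_1\cdots c_k)}{\rho_K^{\,kK}}\cdot\frac{W(\omega|_n)\,C\sqrt N\,\lambda^{N-n}}{Z_N^{\rm tot}}
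\le C_K\sqrt N\Big(\frac{\lambda}{\rho_K}\Big)^{N}\frac{W(\zeta)}{Z_N^{\rm tot}},$$
where we used $N-n\le kK+K$ and $\rho_K<\lambda$. Summing over cores and stages, the path visits $\xi$ with probability at most $C_KN^3(\lambda/\rho_K)^N\pi(\xi)$.

Because $\omega^*$ is independent of $\omega$, Cauchy–Schwarz along the path gives
$$\operatorname{Var}_\pi f\le\mathbb E\,[f(\omega)-f(\omega^*)]^2\le C_KL^2N^3\Big(\frac\lambda{\rho_K}\Big)^N\frac{\mathcal E(f)}{Z_N^{\rm tot}} .$$
Thus $\tau_{\rm rel}\le C_KN^7(\lambda/\rho_K)^N$. Letting $N\to\infty$ and then $K\to\infty$ proves the first claim.

Finally, a function supported on $\{\mathbf R=x\}$ satisfies $\operatorname{Var}_\pi f\ge\pi(\mathbf R\ne x)\,\pi(f^2)$. This bounds the decay rate of the process killed when $\mathbf R$ changes, so that
$$\mathbb P(\sigma>t)\le\exp\big[-t\,\pi(\mathbf R\ne x)/\tau_{\rm rel}\big].$$
Together with (13), this proves the second claim. ∎

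## 5 Size of the barrier

Most of the simulations in [3] have $d_s=\frac12$, that is $h=1$, with $\chi=0$, $\ln10$ or $-\ln2$.

**Theorem 3.**

1. *For $h=1$ and every $\chi\ge0$, $\;0.2936<\gamma\le\frac12\ln\frac95<0.2939$.*
2. *For $h=1$ and $\chi=-\ln2$, $\;0.020<\gamma<0.028$.*
3. *For $\chi=0$ and $h\to\infty$, $\;\gamma=\dfrac{\pi^2}{6h^2}\,[1+O(1/h)]$.*

### 5.1 A thin interface

Let $h=1$. The return generating function of the square lattice, with adjacency matrix $\mathsf A$, is given for $y>4$ by the classical formula
$$G(y)=(y-\mathsf A)^{-1}(0,0)=\frac1{\operatorname{AGM}\big(y,\sqrt{y^2-16}\big)} .$$
Here AGM is the arithmetic–geometric mean. Each geometric mean in its defining iteration is a lower bound for it.

We claim that $\rho\le r$ whenever there are numbers $0<p\le q$ with
$$r\ge4p+q+\frac1p,\qquad y:=\frac rw-p>4,\qquad\frac1{G(y)}\ge\frac1q-p.\tag{14}$$

To see this, take a vertex $v$ entered from the root side by a cut edge. Let $X(v)$ be $w(v)/r$ times the total weight of the closed walks at $v$ that avoid that edge, with a factor $1/r$ per step. An excursion into this branch from its parent $v_0$ then has total weight $w(v_0)X(v)/r$.

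We show that $X\le p$ off the wall and $X\le q$ on it, by induction on the number of cut edges to which the walks may penetrate. A vertex off the wall has five children, at most one of them on the wall. So
$$X(v)\le(r-4p-q)^{-1}\le p .$$
A vertex $v$ on the wall lies in a sheet, every other site of which carries one branch with $X\le p$. So
$$X(v)\le(y-\mathsf A+p\,\delta_v)^{-1}(v,v)=\big[G(y)^{-1}+p\big]^{-1}\le q .$$
The same estimate in the root sheet gives $\sum_nZ_nr^{-n}\le(r/w)G(y)<\infty$. This proves the claim.

#### 5.1.1 Zero and positive $\chi$

For $w=1$ take $r=4.473$ and $p=q=0.44$. Then $5p+1/p<4.4728$ and $y=4.033$. The first three geometric means exceed $1.4409$, $1.8101$ and $1.8336$, whereas $1/q-p<1.8328$. So (14) holds.

Since $\rho$ is nondecreasing in $w$, Lemma 1 gives $2\sqrt5\le\rho\le4.473$ for all $\chi\ge0$. With $\lambda=6$ this proves part 1.

Confining all the beads to the interface would cost $\ln\frac32+\chi$ per bond. That is $0.405$ at $\chi=0$ and $2.71$ at $\chi=\ln10$. The true barrier is lower because only the *primitive path* has to be withdrawn, while the beads can remain in the network in doubled-up branches. The barrier is almost independent of $\chi\ge0$, and lies within $3\times10^{-4}$ of the Helfand–Pearson value for a star arm.

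#### 5.1.2 Negative $\chi$

For $w=2$ we have $\lambda=4+2\sqrt5$. Take $r=8.3$, $p=0.145$ and $q=0.8$. Then $4p+q+1/p<8.28$ and $y=4.005$. The second geometric mean exceeds $1.37$, whereas $1/q-p=1.105$. So $\rho\le8.3$.

Restrict $T$ to the root sheet and the vertices directly above it. This shows that $\rho$ is at least the largest eigenvalue of $\begin{pmatrix}8&\sqrt2\\ \sqrt2&0\end{pmatrix}$, which is $4+\sqrt{18}>8.242$. Part 2 follows.

In particular $\rho\ne6$ for all three simulated values of $\chi$, so Theorem 1 applies to each.

The exponent $2/5$ was fitted for $N\le100$, where $\gamma N<2.8$. The leading-order free energy driving the penetration was therefore below $3k_BT$. This suggests that the fit describes a crossover, although we have not proved that.

### 5.2 A thick interface

Let $w=1$. Restricting $T$ to one sheet gives $\rho\ge4+2\cos\frac{\pi}{h+1}$.

For the upper bound put $k=\pi/(h+3)$, and define
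$$F(z)=\begin{cases}\sin((z+1)k),&z\le h,\\ 2^{h-z}F(h),&z>h.\end{cases}$$
The ratio $\hat H'F/F$ equals $4+2\cos k$ for $z<h$. At $z=h$ it is $2\sqrt3+\frac12+\sin3k/\sin2k\le2\sqrt3+2$. For $z>h$ it equals $2\sqrt3+\frac52$. When $h\ge14$ the first of these values is the largest, so (2) and the Schur test give
$$4+2\cos\frac\pi{h+1}\le\rho\le4+2\cos\frac\pi{h+3}.$$
With $\lambda=6$ this proves part 3. ∎

The confinement picture is thus correct to leading order for thick interfaces. In that limit the coefficient left undetermined in [3] is $\pi^2/6$.

## 6 Conclusion

Both stages of healing in the cage model are governed by the free energy difference $\gamma N$ between a chain tethered at both ends and a chain tethered at one. After release, this difference drives $t^{1/2}$ growth up to the Rouse time, at attractive as well as repulsive walls. To move the entry point, the chain must pay the same free energy back, and the local moves add nothing to the exponential rate.

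Three questions remain open.

- The unrelaxed planar walk has $\Delta=N\ln(\rho/4w)+o(N)$, which is too large for Theorem 1. Preparation (c) shows that relaxation on a fixed length scale suffices at the Rouse time, but we have not shown that the free dynamics achieves this relaxation first.
- The lower bound (6) is not proved at the single attractive value of $\chi$ for which $\rho=6$.
- Theorem 1 determines the order of the penetrated length, but not its amplitude.
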